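\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\fp}{\mathfrak p}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\St{{\rm St}}
\def\Nrd{{\rm Nrd}}
\def\Ind{{\rm Ind}}
\def\Int{{\rm Int}}
\def\Gal{{\rm Gal}}
\def\tr{{\rm tr}}

\begin{document}

\title[Signs of self-dual representations]{Signs of self-dual representations of inner forms of $\GL(n)$ and $\SL(n)$: complex and modular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction}

An irreducible representation isomorphic to its contragredient is either orthogonal or symplectic. The same dichotomy is present when the isomorphism holds only up to a character or an automorphism. Let $G$ be a group with an automorphism $\theta$ and an element $t$ such that $\theta^2=\Int(t)$ and $\theta(t)=t$. Let $\chi$ be a $\theta$-invariant character of $G$ with $\chi(t)=1$. We call an irreducible representation $\pi$ {\it selfdual}, relative to $(\theta,t,\chi)$, if it carries a nonzero bilinear form $B$ with
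\begin{equation}\label{inv}
B(gv,\theta(g)w)=\chi(g)B(v,w)\qquad(g\in G).
\end{equation}
The operation $B^\dagger(v,w)=B(w,tv)$ is an involution on such forms. By Schur's lemma $B^\dagger=c(\pi)B$ for a {\it sign} $c(\pi)=\pm1$.

Now let $k$ be a non-archimedean local field, {\it of any characteristic}, with residual characteristic $p$. Let $D$ be a central division algebra of index $r$ over $k$, and put $G=\GL_m(D)$, $n=mr$. Representations are smooth, with coefficients in
$$R=\C\qquad\text{or}\qquad R=\Fl,\quad \ell\neq 2,p.$$
Characters of $k^\times$ are viewed as characters of $G$ through the reduced norm, and of the Weil group $W_k$ through class field theory. We consider two kinds of duality.

\begin{enumerate}
\item[(I)] {\it Duality up to a similitude.} Here $\theta=1$, $t=1$, and $\chi$ is any character of $k^\times$.
\item[(II)] {\it Conjugate duality.} Here $\chi=1$, $k/k_0$ is a separable quadratic extension, $\theta$ is an automorphism of $D$ inducing the conjugation of $k/k_0$, and $t\in D^\times$. For odd $r$ we scale $t$ by $k_0^\times$ so that $\Nrd_D(t)$ is a norm from $k^\times$. On $W_k$ we use $\theta=\Int(s)$ and $t=s^2$, with $s\in W_{k_0}\smallsetminus W_k$.
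\end{enumerate}

Every irreducible $R$-representation $\pi$ of $G$ has a parameter
$$\sigma=\bigoplus_i\tau_i\otimes sp_{b_i},$$
where the $\tau_i$ are irreducible $R$-representations of $W_k$ and each dimension $b_i\dim\tau_i$ is divisible by $r$. Over $\C$ this is the Langlands parameter, $sp_b$ being the irreducible $b$-dimensional representation of $\SL_2(\C)$. Over $\Fl$ it is a formal sum, provided by the work of Vign\'eras and of M\'{\i}nguez and S\'echerre (see section 1). The representation $\pi$ is selfdual exactly when duality permutes the summands of $\sigma$. A summand with $\tau_i$ selfdual has the sign $(-1)^{b_i-1}c(\tau_i)$. Let $m^+r$ be the total dimension of the selfdual summands of sign $+1$, counted with multiplicity. Our main result is the following.

\medskip

\noindent{\bf Theorem A} \, {\it For either kind of duality, and for every irreducible selfdual $R$-representation $\pi$ of $\GL_m(D)$,
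$$c(\pi)\,=\,\chi(-1)^{\lfloor n/2\rfloor}\,(-1)^{(r-1)m^+}.$$}

The second factor is the Kottwitz sign of $\GL_{m^+}(D)$. For $m=1$ we get:

\medskip

\noindent{\bf Corollary B} \, {\it Let $D$ have index $n$, and let $\pi\simeq\pi^\vee\otimes\chi$ be an irreducible $R$-representation of $D^\times$. If $n$ is odd, then $c(\pi)=1$. If $n$ is even, then $c(\pi)=-c(\sigma)$, unless $n\equiv2\pmod4$ and $\chi(-1)=-1$, in which case $c(\pi)=c(\sigma)$.}

\medskip

Prasad and Ramakrishnan \cite{PR} proved Theorem A when $k$ has characteristic zero, $R=\C$, $\theta=1$, $\chi=1$, and $\pi$ is in the discrete series. Mieda \cite{Mi} formulated the problem for conjugate duality. Using the Lubin--Tate tower he treated complex representations of $D^\times$ in any characteristic, provided that $D$ has invariant $1/n$, that $\chi=1$, and that $\sigma$ is trivial on $\SL_2(\C)$. Takanashi \cite{Ta} then settled conjugate duality for the complex discrete series in characteristic zero. The related rationality questions of \cite{PR} have been taken up by Suzuki \cite{Su} and Xu \cite{Xu}, and will not concern us.

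Theorem A removes four restrictions from these results: the field $k$ may have any characteristic, $\pi$ is any irreducible representation, the coefficients may be modular, and $\chi$ is arbitrary. Note that a character with $\chi(-1)=-1$ is not a square, so it cannot be removed by twisting $\pi$. Such characters are needed in order to pass to the derived group, where we obtain a complete answer as well.

\medskip

\noindent{\bf Theorem C} \, {\it Let $\rho$ be an irreducible $R$-representation of $\SL_m(D)$. Let $\sigma$ be the parameter of an irreducible representation of $\GL_m(D)$ containing $\rho$, and put
$$S(\sigma)\,=\sum_{\chi\,:\ \sigma\simeq\sigma^\vee\otimes\chi}\chi(-1)^{\lfloor n/2\rfloor}(-1)^{(r-1)m^+(\sigma,\chi)}\ \in\ \mathbb Z.$$
Then $\rho$ is orthogonal if $S(\sigma)>0$, symplectic if $S(\sigma)<0$, and not isomorphic to $\rho^\vee$ if $S(\sigma)=0$.}

\medskip

This is the expression asked for in Question 7.1(b) of \cite{PR}, for inner forms of $\SL(n)$ and $\theta=1$. Parts (a) and (c) of that question ask whether the sign attached to an involution is constant on tempered $L$-packets, and whether it equals $1$ for all automorphic representations. Both answers are negative.

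\medskip

\noindent{\bf Theorem D} \, {\it {\rm (i)} Let $k/k_0$ be an unramified quadratic extension of $p$-adic fields, with $p$ odd. Some supercuspidal $L$-packet of $\SL_2(k)$ contains conjugate selfdual representations of both signs.

{\rm (ii)} Let $\mathbb D$ be the quaternion algebra over $\Q$ ramified exactly at $3,7,11,13$. Then $\SL_1(\mathbb D)(\A_\Q)$ has an irreducible automorphic representation which is symplectic.}

\medskip

Our proof takes the theorems of \cite{PR} and \cite{Ta} as inputs. In section 2 we reduce to the case of irreducible $\sigma$, by a deformation argument which works for both choices of $R$. The principle that a sign passes to a constituent of odd multiplicity is familiar from finite groups \cite{Th}; for complex representations of $p$-adic groups, compare \cite{RS}.

To treat $\chi(-1)=-1$ we use the product formula and the residual spectrum, as in \cite{PR}. This requires a cusp form, selfdual up to a similitude, with a given supercuspidal component at one place and a supercuspidal component of the same sign at a place where the similitude character is even. The simple twisted trace formula gives us control at one place. We produce the second place by base change or by automorphic induction, according to the behaviour of the parameter over the quadratic extensions of $k$. This occupies sections 3 and 4. Sections 5 and 6 deal with positive characteristic and with modular coefficients, and the last two sections prove Theorems C and D.

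Theorem A also holds over archimedean fields (Remark 4.1). For $\ell=2$ the sign carries no information, and we do not address the finer question of invariant quadratic forms.

\section{\bf Known results which we use}

We write $\times$ for normalized parabolic induction, and $\pi\mapsto\pi^*$ for the duality under consideration. Thus $\pi^*$ is the smooth dual of $\pi$, with the action for which the canonical pairing on $\pi\times\pi^*$ satisfies (\ref{inv}).

First let $R=\C$. The local Langlands and Jacquet--Langlands correspondences (\cite{HT}, \cite{LRS}, \cite{DKV}, \cite{Ba1}) attach a discrete series representation $\St(\tau,b)$ of $G$ to each irreducible $\tau\otimes sp_b$ of dimension $n$. Let $Z(\tau,b)$ be its Aubert--Zelevinsky dual. These are the representations $L(\Delta)$ and $Z(\Delta)$ of a segment $\Delta=(\rho_1,\dots,\rho_s)$ of supercuspidal representations, and each occurs once in $\rho_1\times\dots\times\rho_s$. The representation with parameter $\bigoplus\tau_i\otimes sp_{b_i}$ is the Langlands quotient of the product of the $\St(\tau_i,b_i)$, in which it occurs once. These constructions commute with $*$.

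For $R=\Fl$, fix an isomorphism $\overline\Q_\ell\simeq\C$. This also fixes the square roots which normalize induction. Part (a) below combines \cite{Vi} with the modular Jacquet--Langlands correspondence of \cite[\S1]{MS2}. Part (b) is the classification of \cite[\S9]{MS1}.

\begin{thm}\label{mod}
{\rm (a)} There is a bijection $(\tau,b)\mapsto Z(\tau,b)$ from the pairs with $\tau$ an irreducible $\Fl$-representation of $W_k$ and $b\dim\tau=n$, onto the $\Fl$-representations $Z(\Delta)$ of $G$ with $\Delta$ a supercuspidal segment. For every $\ell$-adic lift $\tilde\tau$ of $\tau$, the representation $Z(\tilde\tau,b)$ is integral and has reduction $Z(\tau,b)$.

{\rm (b)} The irreducible $\Fl$-representations of $G$ are in bijection with the formal sums $\bigoplus\tau_i\otimes sp_{b_i}$ of dimension $n$ whose summands have dimensions divisible by $r$. The representation attached to such a sum occurs once in the product of the $Z(\tau_i,b_i)$.
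\end{thm}

This defines the parameter over $\Fl$. The bijection (a) commutes with $*$ because the one in characteristic zero does. In (b), the other constituents of the product have strictly smaller associated partitions. This characterizes the bijection, which therefore commutes with $*$ too.

\begin{thm}[{\cite[\S\S2, 7]{MS1}}]\label{irr}
Over any algebraically closed field of characteristic different from $p$, the product $\times$ is commutative in the Grothendieck group. If $\Delta$ and $\Delta'$ are not linked, then $Z(\Delta)\times Z(\Delta')$ and $L(\Delta)\times L(\Delta')$ are irreducible.
\end{thm}

\begin{thm}\label{known}
Let $k$ have characteristic zero, and let $\pi$ be a selfdual complex discrete series representation of $G$, with parameter $\sigma$.

{\rm (a)} {\rm(\cite[Theorem A]{PR})} In case {\rm (I)} with $\chi=1$, one has $c(\pi)=(-1)^{n-m}c(\sigma)^m$.

{\rm (b)} {\rm(\cite[Main Theorem]{Ta})} In case {\rm (II)}, let $D$ have invariant $j/r$ with $0<j<r$. There is a pair $(\theta,t)$, independent of $\pi$ but not necessarily scaled as above, for which $c(\pi)=((-1)^{n-1}c(\sigma))^{mj}$.
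\end{thm}

We record how the sign depends on $(\theta,t)$ in case (II). By Skolem--Noether, any other pair is $(\Int(g)\theta,\,zg\theta(g)t)$ with $g\in G$ and $z\in k_0^\times$. Using the form $B(v,g^{-1}w)$, one finds that the sign is multiplied by $\omega_\pi(z)$, where $\omega_\pi$ is the central character. This factor is $1$ if $z$ is a norm from $k^\times$. If $z$ is not a norm and $\pi$ is in the complex discrete series, then
\begin{equation}\label{central}
\omega_\pi(z)=\det\sigma(s^2)=c(\det\sigma)=c(\sigma)^n.
\end{equation}
So for such $\pi$ all pairs give the same sign when $n$ is even, and all pairs scaled as in (II) give the same sign when $n$ is odd.

We need two global results. Let $F$ be a totally imaginary number field.

\begin{thm}[{\cite[Theorem 1.5]{PR}}]\label{PRglob}
Suppose given, at finitely many finite places $w$ of $F$, supercuspidal representations $\rho_w\simeq\rho_w^\vee$ of $\GL_a(F_w)$ whose parameters all have the same sign. Then they are local components of a cuspidal automorphic representation $\Sigma\simeq\Sigma^\vee$ of $\GL_a(\A_F)$.
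\end{thm}

\begin{thm}[\cite{MW}, \cite{Ba2}]\label{JL}
Let $\Sigma$ be a unitary cuspidal automorphic representation of $\GL_a(\A_F)$. Let $\mathcal A$ be a central simple $F$-algebra of degree $ab$, ramified only at places where $\Sigma$ is supercuspidal. The discrete automorphic representation of $\GL_{ab}(\A_F)$ attached to $(\Sigma,b)$ transfers to a discrete automorphic representation $\Pi$ of $\mathcal A^\times(\A_F)$. It has multiplicity one, and is determined by almost all of its components. If $\Sigma_w$ is supercuspidal with parameter $\tau_w$, then $\Pi_w=Z(\tau_w,b)$.
\end{thm}

Finally, we use quadratic base change and automorphic induction, which act on the local parameters by restriction and induction (\cite{AC}, \cite{HT}, \cite{He2}). The result is cuspidal as soon as it has a supercuspidal component.

\section{\bf Signs and parabolic induction}

For $\varepsilon=\pm1$, an {\it $\varepsilon$-form} is a form satisfying (\ref{inv}) and $B^\dagger=\varepsilon B$. We say that a representation of finite length has {\it type $\varepsilon$} if its semisimplification carries a nondegenerate $\varepsilon$-form. A representation may have both types.

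\begin{lemma}\label{witt}
{\rm (a)} A representation of finite length with a nondegenerate $\varepsilon$-form has type $\varepsilon$.

{\rm (b)} An irreducible selfdual representation occurring with odd multiplicity in a representation of type $\varepsilon$ has sign $\varepsilon$.

{\rm (c)} If $V_i$ has type $\varepsilon_i$ for $i=1,2$, then $V_1\times V_2$ has type $\varepsilon_1\varepsilon_2$.
\end{lemma}

\noindent{\it Proof}. \, Let $B$ be a nondegenerate $\varepsilon$-form on $V$, and let $U\subset V$ be irreducible. If $B|_U\ne0$, then $U$ has sign $\varepsilon$ and $V=U\oplus U^\perp$. Otherwise $U\subset U^\perp$, $V/U^\perp\simeq U^*$, and $B$ is nondegenerate on $U^\perp/U$. By induction, the semisimplification of $V$ is a sum of irreducible representations of sign $\varepsilon$ and of representations $U\oplus U^*$. The latter carry the nondegenerate $\varepsilon$-form $b+\varepsilon b^\dagger$, where $b$ is the canonical pairing. This proves (a) and (b).

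For (c), we may assume that $V_i$ has a nondegenerate $\varepsilon_i$-form $B_i$. Let $P$ be the standard parabolic subgroup from which we induce. The formula
$$B(f,f')=\int_{P\backslash G}(B_1\otimes B_2)\big(f(g),f'(\theta(g))\big)\,\chi(g)^{-1}\,dg$$
defines a nondegenerate form satisfying (\ref{inv}). The integral is invariant under $\theta$, and the modulus character of $P$ is trivial on the scalar matrix $t$. Substituting $\theta(g)$ for $g$ in $B(f',tf)$, and using $\theta^2(g)t=tg$, we get $B^\dagger=\varepsilon_1\varepsilon_2B$. \qed

\begin{lemma}\label{spec}
Let $\cO$ be a discrete valuation ring with uniformizer $x$, in which $p$ is invertible, and let $\chi$ take values in $\cO^\times$. Let $\Lambda$ be a smooth $\cO[G]$-module such that $\Lambda^J$ is free of finite rank for every open pro-$p$ subgroup $J$, and $\Lambda/x\Lambda$ has finite length. If $\Lambda[1/x]$ has a nondegenerate $\varepsilon$-form $B$, then $\Lambda/x\Lambda$ has type $\varepsilon$.
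\end{lemma}

\noindent{\it Proof}. \, Let $J$ run over the $\theta$-stable open pro-$p$ subgroups on which $\chi$ is trivial. By Nakayama's lemma, $\Lambda^J$ generates $\Lambda$ for small $J$. Since $B(\Lambda^J,\Lambda)=B(\Lambda^J,\Lambda^J)$, we may scale $B$ so that $B(\Lambda,\Lambda)\subset\cO$. Consider the Jantzen filtration: let $V_i$ be the image in $\Lambda/x\Lambda$ of
$$\{v\in\Lambda\ :\ B(v,\Lambda)\subset x^i\cO\}.$$
The theory of elementary divisors, applied to each $\Lambda^J$, shows that $\bigcap V_i=0$ and that $x^{-i}B$ induces a nondegenerate $\varepsilon$-form on $V_i/V_{i+1}$. Now apply Lemma \ref{witt}(a), whose proof is valid over any residue field. \qed

\begin{lemma}\label{hyp}
Let $\alpha$ be a representation $Z(\Delta)$ or $L(\Delta)$ of $\GL_m(D)$. Then $\alpha\times\alpha^*$ has type $\chi(-1)^{mr}$.
\end{lemma}

\noindent{\it Proof}. \, In this proof $G=\GL_{2m}(D)$, $P$ is the standard parabolic subgroup with Levi factor $M=\GL_m(D)^2$, and $w$ is the permutation matrix exchanging the two blocks. Let $\cO=R[[x]]$, and let $\alpha_x$ be the twist of $\alpha$ by $g\mapsto(1+x)^{{\rm val}(\Nrd\, g)}$. The representation $I=\alpha_x\times\alpha_x^*$ over $R((x))$ contains an $\cO$-lattice with reduction $\alpha\times\alpha^*$. Since $1+x$ is transcendental over $R$, the two segments are not linked. By Theorem \ref{irr}, $I$ is absolutely irreducible and isomorphic to $I^*=\alpha_x^*\times\alpha_x$. Let $B$ be its form. By Lemma \ref{spec}, it suffices to show that $B^\dagger=\chi(-1)^{mr}B$.

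By Frobenius reciprocity, $B$ corresponds to a nonzero $M$-map $\lambda$ from the Jacquet module of $I$ to $\alpha_x^*\boxtimes\alpha_x$. Let $z={\rm diag}(\varpi 1_m,1_m)$, with $\varpi$ a uniformizer of $k$. The geometric lemma filters the Jacquet module by terms indexed by $0\le i\le m$, where $i=0$ corresponds to the open cell $PwP$. The eigenvalues of $z$ on the $i$-th term lie in $R^\times(1+x)^{(2i-m)r}$, and its eigenvalue on the target lies in $R^\times(1+x)^{-mr}$. Hence $\lambda(f')\ne0$ for some $f'$ supported in $PwP$. Then $B(f,f')\ne0$ for a suitable $f$ supported near the identity coset.

Thus $B$ is nonzero on the part of $I\otimes I$ supported on the open orbit
$$\{(Pg,Pw\theta(g))\}\simeq M\backslash G.$$
On this part there is, by Schur's lemma, only one functional satisfying (\ref{inv}) up to a scalar. It is
$$B_0(f,f')=\int_{M\backslash G}\beta\big(f(g),f'(w\theta(g))\big)\chi(g)^{-1}dg,$$
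where $\beta(u\otimes u^*,v\otimes v^*)=b(u,v^*)\,b(v,tu^*)$ and $b$ is the canonical pairing of $\alpha_x$ with $\alpha_x^*$. One has $\beta^\dagger=\beta$. Substituting $w\theta(g)$ for $g$ in $B_0(f',tf)$ therefore gives $B_0^\dagger=\chi(\Nrd\, w)B_0$. Finally, $\Nrd\, w=(-1)^{mr}$. \qed

\medskip

Define the {\it normalized sign} $c^0(\pi)=\chi(-1)^{\lfloor n/2\rfloor}c(\pi)$, and put $e(\sigma)=(-1)^{(r-1)m^+}$. Theorem A says that $c^0(\pi)=e(\sigma)$.

\begin{prop}\label{mult}
Let $\beta_1,\dots,\beta_s$ be irreducible and selfdual, and let $\alpha_1,\dots,\alpha_u$ be as in Lemma \ref{hyp}. If an irreducible selfdual $\pi$ occurs once in
$$\beta_1\times\dots\times\beta_s\times(\alpha_1\times\alpha_1^*)\times\dots\times(\alpha_u\times\alpha_u^*),$$
then $c^0(\pi)=\prod_j c^0(\beta_j)$.
\end{prop}

\noindent{\it Proof}. \, Write $\deg$ for the integer $n$ of the group concerned. By Lemmas \ref{witt} and \ref{hyp},
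$$c(\pi)=\prod_jc(\beta_j)\prod_i\chi(-1)^{\deg\alpha_i}.$$
If $\chi(-1)=1$ we are done. If $\chi(-1)=-1$, then $\omega_{\beta_j}^2=\chi^{\deg\beta_j}$ shows that each $\deg\beta_j$ is even, so $\lfloor n/2\rfloor=\sum\lfloor\deg\beta_j/2\rfloor+\sum\deg\alpha_i$. \qed

\begin{cor}\label{red}
{\rm (a)} For given $D$, $R$ and duality, Theorem A for all $m$ follows from the cases where $\sigma$ has a single summand.

{\rm (b)} If $R=\C$ and $\tau$ is selfdual, then $\St(\tau,b)$ and $Z(\tau,b)$ have the same sign.

{\rm (c)} Theorem A holds for $R=\C$ and $D=k$; that is, $c^0(\pi)=1$.
\end{cor}

\noindent{\it Proof}. \, The summands of $\sigma$ which are not selfdual come in dual pairs, and $e(\sigma)$ is the product of its values on the selfdual summands. So (a) follows from Proposition \ref{mult} and the multiplicity one statements of section 1.

A selfdual segment over $\C$ satisfies $\rho_i^*\simeq\rho_{s+1-i}$. By the proposition, both representations in (b) have the normalized sign of the middle term of the segment, or normalized sign $1$ if there is no middle term. This proves (b), and reduces (c) to supercuspidal $\pi$.

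For these we use Prasad's argument \cite{Pr}. We may take $t=1$. Realize $\pi$ in its Whittaker model for a $\theta$-invariant additive character $\psi$. Let $N$ be the upper unipotent subgroup and $d={\rm diag}(1,-1,1,\dots)$, and put
$$B(W,W')=\int_{k^\times N\backslash G}W(g)\,W'(d\theta(g))\,\chi(g)^{-1}dg.$$
The integrand has compact support. The functions $W'(d\theta(g))\chi(g)^{-1}$ make up the $\psi^{-1}$-Whittaker model of $\pi^\vee$, so $B\neq0$. Substituting $d\theta(g)$ for $g$ gives $c(\pi)=\chi(\det d)=\chi(-1)^{\lfloor n/2\rfloor}$. \qed

\section{\bf Globalization with a similitude character}

In this section and the next, $R=\C$ and $k$ has characteristic zero. We first globalize at a single place. The tool is the twisted form of the simple trace formula of Deligne and Kazhdan (cf.\ \cite{He1}); for a related construction of selfdual cusp forms see \cite{CC}.

\begin{prop}\label{one}
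Let $K/F$ be an extension of number fields of degree $1$ or $2$, with Galois group generated by $\theta$. Let $v$ be a finite place of $F$ with only one place of $K$ above it, and $X$ an idele class character of $K$ of finite order. Assume that $a$ is even if $K=F$, and that $X=1$ if $K\neq F$. Then every supercuspidal representation $\rho\simeq(\rho^\theta)^\vee\otimes X_v$ of $\GL_a(K_v)$ is the $v$-component of a cuspidal automorphic representation $\Sigma\simeq(\Sigma^\theta)^\vee\otimes X$ of $\GL_a(\A_K)$.
\end{prop}

\noindent{\it Proof}. \, Write a bar for $\theta$, and put $\iota(g)={}^t\bar g^{-1}$. By the theorem of Gelfand and Kazhdan, $(\Sigma^\theta)^\vee\simeq\Sigma\circ\iota$, and similarly for $\rho$. For a place $w$ of $F$, let $G_w=\GL_a(K\otimes F_w)$.

\smallskip

{\it Step 1: twisted conjugacy classes} (cf.\ \cite{Wa}). What follows holds over $F$ and over each $F_w$. View $\gamma\in\GL_a(K)$ as the form $b(x,y)=x\gamma\,{}^t\bar y$ on row vectors. The twisted conjugates $g^{-1}\gamma\iota(g)$ correspond to the forms isometric to $b$. Define $\delta$ by $\overline{b(y,x)}=b(\delta x,y)$, and let $P_\gamma$ be its characteristic polynomial. Call $\gamma$ {\it regular} if $P_\gamma$ is separable.

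For regular $\gamma$, the \'etale algebra $E=K[\delta]$ has an involution extending $\theta$ with $\bar\delta=\delta^{-1}$, and is quadratic over the fixed algebra $E_0$. (If $K=F$, then $\pm1$ are not roots of $P_\gamma$, since $a$ is even and $\det\delta=1$.) The form $b$ is isometric to
$$b_c(x,y)=\tr_{E/K}(cx\bar y)\qquad(x,y\in E)$$
for some $c\in E^\times$ with $\bar c/c=\delta$. The forms with the same polynomial are the $b_{cz}$ with $z\in E_0^\times$, and $b_{cz}\simeq b_c$ if and only if $z$ is a norm from $E$. The isometry group of $b_c$ is the torus $T=\{y\in E:y\bar y=1\}$, on which $X\circ\det$ is trivial. Put
$$O_\gamma(f_w)=\int_{T(F_w)\backslash G_w}f_w(g^{-1}\gamma\iota(g))\,X_w(\det g)^{-1}dg.$$

\smallskip

{\it Step 2: the place $v$.} Choose an operator $A\ne0$ with $\rho(g)A=X_v(\det g)A\rho(\iota(g))$. Only finitely many unramified twists of $\rho$ are selfdual. So there is $f_v\in C_c^\infty(G_v)$, in the Bernstein component of $\rho$, which has $\tr(\rho(f_v)A)\neq0$ and acts as zero in every irreducible selfdual representation other than $\rho$.

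The distribution $f\mapsto\tr(\rho(f)A)$ is a locally integrable function. For $X_v=1$ this is Clozel's theorem on characters of non-connected groups \cite{Cl}. If $K=F$ and $X_v$ is arbitrary, apply the same theorem on each open set $F_v^\times\SL_a(F_v)\gamma$. Indeed, a multiple of $\rho(\gamma)A$ extends the finite length representation $\rho|_{\SL_a(F_v)}$ to the subgroup $\SL_a\cup\SL_a\gamma\iota$ of $\GL_a\rtimes\langle\iota\rangle$.

The Weyl integration formula now gives a regular $\gamma_v$ with $O_{\gamma_v}(f_v)\ne0$. Write its pair of algebras $(E,E_0)$ as a product of pairs $(E_i,E_{0,i})$ with $E_{0,i}$ a field. By Krasner's lemma and weak approximation, each pair is obtained by tensoring with $F_v$ from a quadratic extension of number {\it fields}, containing $F$, for which we use the same letters. When $K\ne F$ we take $E_i=E_{0,i}\otimes_FK$. In particular $E_{0,i}$ has just one place above $v$. The orbital integral is locally constant in $c$. Approximating $c$ by a global element, we get a regular $\gamma\in\GL_a(K)$ with $O_\gamma(f_v)\neq0$, whose torus $T$ is anisotropic over $F$.

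\smallskip

{\it Step 3: the other places.} Choose a finite set $S$, containing $v$ and the infinite places, such that the following hold outside $S$: $X$ and $E/F$ are unramified, $c$ is a unit, $\delta$ generates the maximal order of $E$, and this order is the standard lattice. For $w\notin S$, let $f_w$ be the characteristic function of the standard maximal compact subgroup $J_w$. A unimodular lattice is stable under $\delta$, hence is a fractional ideal of $E\otimes F_w$. Also, the norm is surjective on units. It follows that every element of $J_w$ with polynomial $P_\gamma$ is a twisted conjugate of $\gamma$, and that $g^{-1}\gamma\iota(g)\in J_w$ exactly when $g\in T(F_w)J_w$. Thus $O_\gamma(f_w)=1$ for the usual measures.

For $w\in S\smallsetminus\{v\}$, the class of $\gamma$ is open and closed in the set of elements with polynomial $P_\gamma$. Choose $f_w$ with $O_\gamma(f_w)\ne0$, whose support meets this set only in the class of $\gamma$. Put $f=\bigotimes f_w$.

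Suppose that $\gamma'\in\GL_a(K)$ has an adelic twisted conjugate in the support of $f$. Then $P_{\gamma'}$ is a rational point of a fixed compact set of adelic polynomials, so it has finitely many possible values. After shrinking the support at one infinite place, we have $P_{\gamma'}=P_\gamma$. So $\gamma'$ corresponds to $b_{cz}$, where $z$ is a local norm at all places not above $v$. As each $E_{0,i}$ has only one place above $v$, the reciprocity law and the Hasse norm theorem show that $z$ is a global norm. Hence $\gamma'$ is a rational twisted conjugate of $\gamma$.

\smallskip

{\it Step 4: the trace formula.} Let $Y=\mathbb R_{>0}\GL_a(K)\backslash\GL_a(\A_K)$. On $L^2(Y)$ consider right convolution ${\rm R}(f)$ and the operator $({\rm I}\varphi)(g)=X(\det g)\varphi(\iota(g))$. Since $f_v$ is a cusp form, ${\rm R}(f)$ has image in the cuspidal spectrum, and is of trace class with a rapidly decreasing kernel. Therefore
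$$\tr({\rm R}(f){\rm I})=\int_Y\ \sum_{\gamma'\in\GL_a(K)}f^1(g^{-1}\gamma'\iota(g))\,X(\det g)^{-1}dg,$$
where $f^1$ is the integral of $f$ over $\mathbb R_{>0}$. Multiplication by a positive real number is a twisted conjugation. By Step 3, then, only the class of $\gamma$ contributes. The trace is a positive multiple of
$${\rm vol}(T(F)\backslash T(\A_F))\prod_wO_\gamma(f_w)\ \ne\ 0.$$
Hence some cuspidal $\Sigma$ is stable under ${\rm I}$ and has $\Sigma(f)\neq0$. Stability means that $\Sigma\simeq(\Sigma\circ\iota)\otimes X$, and the choice of $f_v$ then forces $\Sigma_v\simeq\rho$. \qed

\medskip

We now create the second place. We write $\Ind_{k'}^k$ for induction from $W_{k'}$ to $W_k$.

\begin{thm}\label{two}
Let $\chi$ be a character of $k^\times$ of finite order, and $\tau\simeq\tau^\vee\otimes\chi$ an irreducible representation of $W_k$ of even dimension $a$ and sign $\varepsilon$. There exist a totally imaginary number field $F$, finite places $v\neq u$, an idele class character $X$ of finite order, and a cuspidal automorphic representation $\Sigma\simeq\Sigma^\vee\otimes X$ of $\GL_a(\A_F)$, such that:

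{\rm (a)} $F_v=k$, $X_v=\chi$, and $\Sigma_v$ has parameter $\tau$;

{\rm (b)} $X_u(-1)=1$, and the parameter of $\Sigma_u$ is an irreducible representation of $W_{F_u}$ of sign $\varepsilon$ relative to $X_u$.
\end{thm}

\noindent{\it Proof}. \, Let $B$ be the form on $\tau$. We claim that there is a quadratic extension $k'/k$ for which one of the following holds:
\begin{enumerate}
\item[(i)] $\tau|_{W_{k'}}$ is irreducible;
\item[(ii)] $\tau=\Ind_{k'}^k\tau_1$, and $B$ vanishes on $\tau_1$;
\item[(iii)] $\tau=\Ind_{k'}^k\tau_1$, $B$ is nondegenerate on $\tau_1$, and $4$ divides $a$.
\end{enumerate}
Take distinct characters $\eta_1,\eta_2,\eta_3=\eta_1\eta_2$ of order two. If one of them does not fix $\tau$, we have (i). Otherwise, choose intertwining operators $A_i$ from $\tau$ to $\tau\otimes\eta_i$ with $A_i^2=1$. Each multiplies $B$ by $\pm1$. If some $A_i$ multiplies $B$ by $-1$, its eigenspaces are isotropic, and we have (ii). Suppose that all three preserve $B$. The operators $A_1$ and $A_2$ commute up to sign. If they anticommuted, $A_3=\pm\sqrt{-1}A_1A_2$ would multiply $B$ by $-1$. So they commute, $W_k$ permutes their four joint eigenspaces transitively, and we have (iii).

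All number fields below are chosen totally imaginary. By the Grunwald--Wang theorem, finitely many local characters of finite order are the components of an idele class character of finite order. In (ii) and (iii), $\theta$ denotes the conjugation of a quadratic extension and ${\rm N}$ its norm.

\smallskip

{\it Case} (i). Globalize $k$ and $\chi$, and then $\tau$ by Proposition \ref{one}. Make a quadratic base change in which $v$ splits, to get two places with parameter $\tau$. Make a second quadratic base change, which is split at the first of these places and has completion $k'$ at the second. At the resulting place $u$ the parameter is $\tau|_{W_{k'}}$, with the same form $B$. Moreover $X_u(-1)=\chi({\rm N}_{k'/k}(-1))=1$.

\smallskip

{\it Case} (ii). Extend $\chi$ to a character $\mu_1$ of $k'^\times$, necessarily of finite order. Since $B$ pairs $\tau_1$ with $\tau_1^\theta$, the representation $\tau_0=\tau_1\otimes\mu_1^{-1}$ is conjugate selfdual. Let $b$ be its form, relative to $s\in W_k\smallsetminus W_{k'}$.

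For any character $\mu$ of $k'^\times$, the representation $\Ind_{k'}^k(\tau_0\otimes\mu)$ has a form $B_\mu$ with similitude $\mu|_{k^\times}$, for which the two summands over $W_{k'}$ are isotropic and $B_\mu(x,s^{-1}y)=b(x,y)$. The similitude takes the value $\mu(s^2)$ on $s$. Hence
$$B_\mu(s^{-1}y,x)=\mu(s^2)^{-1}B_\mu(y,sx)=b(y,\tau_0(s^2)x)=c(\tau_0)\,b(x,y).$$
So the sign of $B_\mu$ does not depend on $\mu$. Taking $\mu=\mu_1$ shows that it is $\varepsilon$.

Choose a character $\mu_2$ of $k'^\times/k^\times$ such that $\tau_0\otimes\mu_2$ is not $\theta$-invariant. This excludes only finitely many $\mu_2$, as one sees by taking determinants.

Apply Proposition \ref{one} to $\tau_0$, and make a quadratic extension of the ground field in which $v$ splits. We get a quadratic extension $K/F$ with completion $k'/k$ at two places $v,u$, and a conjugate selfdual cuspidal $\Sigma_0$ on $\GL_{a/2}(\A_K)$ with parameter $\tau_0$ at both. Let $\mu$ be an idele class character of $K$ of finite order with $\mu_v=\mu_1$ and $\mu_u=\mu_2$. Let $X$ be its restriction to $\A_F^\times$, and $\Sigma$ the automorphic induction of $\Sigma_0\otimes\mu$. Since
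$$(\Sigma_0\otimes\mu)^\vee\otimes(X\circ{\rm N})\simeq(\Sigma_0\otimes\mu)^\theta,$$
we have $\Sigma^\vee\otimes X\simeq\Sigma$. Conditions (a) and (b) hold, with $X_u=1$.

\smallskip

{\it Case} (iii). Choose $F,v,u$ and $X$ with $F_v=k$, $X_v=\chi$ and $X_u=1$. Choose a quadratic extension $K/F$ with $K_v=k'$, which is inert at $u$ and is not split at any of the finitely many $w$ with $X_w(-1)=-1$. Then every local component of $X\circ{\rm N}$ is trivial on $-1$. An element of $K^\times$ which is everywhere locally a square is a square. So the $2$-torsion of the idele class group of $K$ is the image of $\prod_w\{\pm1\}$, and $X\circ{\rm N}$ is trivial on it. It follows that $X\circ{\rm N}=\mu^2$ for an idele class character $\mu$ of $K$. The representation $\tau_1\otimes\mu_v^{-1}$ is isomorphic to its contragredient, with sign $\varepsilon$.

Let $q$ be the residue cardinality of $F_u$. Let $L/F_u$ be unramified of degree $a$, with subfield $L_0$ of index two. Since $4\mid a$, we have $K_u\subset L_0$. Take a tame character $\xi$ of $L^\times$ which has order $q^{a/2}+1$ on the units, and has the value $\varepsilon$ on a uniformizer of $F_u$. Then $\xi|_{L_0^\times}$ is trivial if $\varepsilon=1$, and is the character of $L/L_0$ if $\varepsilon=-1$. So $\Ind_L^{L_0}\xi$ has a nondegenerate invariant form of sign $\varepsilon$. The same is then true of $\tau_2=\Ind_L^{K_u}\xi$ and of $\Ind_L^{F_u}\xi$. Both are irreducible, because $q$ has order $a$ modulo $q^{a/2}+1$.

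Note that $\mu_u^2=1$. By Theorem \ref{PRglob}, there is a cuspidal $\Sigma_0\simeq\Sigma_0^\vee$ on $\GL_{a/2}(\A_K)$ with parameters $\tau_1\otimes\mu_v^{-1}$ at $v$ and $\tau_2\otimes\mu_u^{-1}$ at $u$. The automorphic induction $\Sigma$ of $\Sigma_0\otimes\mu$ satisfies $\Sigma\simeq\Sigma^\vee\otimes X$, (a) and (b). \qed

\section{\bf Proof of Theorem A for complex representations over $p$-adic fields}

By Corollary \ref{red}, we may assume that $r>1$ and $\pi=\St(\tau,b)$. Then
$$e(\sigma)=(-1)^{n-m}c(\sigma)^m\quad\text{for $n$ even},\qquad e(\sigma)=1\quad\text{for $n$ odd}.$$

\smallskip

{\it Case} (I). Replacing $(\pi,\chi)$ by $(\pi\otimes\mu,\chi\mu^2)$ changes neither side of Theorem A. If $\chi(-1)=1$, then $\chi$ is a square, and the assertion is Theorem \ref{known}(a).

Let $\chi(-1)=-1$. Then $a=\dim\tau$ is even, because $(\det\tau)^2=\chi^a$. After an unramified twist, $\chi$ has finite order. Take $F,v,u,X,\Sigma$ from Theorem \ref{two}, and let $\tau_u$ be the parameter of $\Sigma_u$. Let $\mathcal A$ be the central simple $F$-algebra of degree $n$ which has invariant ${\rm inv}(D)$ at $v$, has invariant $-{\rm inv}(D)$ at $u$, and is split elsewhere. Let $\Pi$ be given by Theorem \ref{JL}. Then $\Pi\simeq\Pi^\vee\otimes X$, since this holds almost everywhere.

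Following \cite[\S2]{PR}, consider the symmetric form
$$(\varphi,\varphi')\longmapsto\int_{\A_F^\times\mathcal A^\times(F)\backslash\mathcal A^\times(\A_F)}\varphi(g)\varphi'(g)\,X(\Nrd\, g)^{-1}dg$$
on $\Pi$. It has similitude $X$. It is nonzero because, by multiplicity one, we may take $\varphi'=\bar\varphi\cdot(X\circ\Nrd)$. It is therefore the tensor product of the local forms, and $\prod_wc(\Pi_w)=1$. As $\prod_wX_w(-1)=1$, we get
$$\prod_wc^0(\Pi_w)=1.$$
The factors at the finite places other than $u,v$ are $1$, by Corollary \ref{red}(c). The infinite places are complex and have $X_w=1$, so the factors there are $1$ by \cite[Lemma 2.3]{PR}. Using Corollary \ref{red}(b) at $v$ and at $u$, we conclude that
$$c^0(\St(\tau,b))=c^0(\St(\tau_u,b)).$$
Since $X_u(-1)=1$, the right side is $e(\tau_u\otimes sp_b)$ by the case already treated. This equals $e(\sigma)$, because $c(\tau_u)=c(\tau)$ and $\mathcal A$ has the same index at $u$ and $v$.

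\smallskip

{\it Case} (II). If $n$ is even, the choice of $(\theta,t)$ is immaterial. Also $mj\equiv m\pmod 2$, since either $m$ is even or $j$ is odd. So Theorem \ref{known}(b) gives $c(\pi)=e(\sigma)$.

Let $n$ be odd. By Theorem \ref{known}(b) and (\ref{central}), there is an integer $h$, independent of $\pi$, such that $c(\pi)=c(\sigma)^h$ for our pair $(\theta,t)$. To find $h$, take a character $\mu$ of $k^\times$ extending the quadratic character of $k/k_0$, and let $\pi=\St(\mu,n)$. Then $c(\sigma)=-1$. By Corollary \ref{red}(b), $c(\pi)$ is the sign of the character $Z(\mu,n)=\mu\circ\Nrd$, which is $\mu(\Nrd_D\,t)^m=1$. Hence $h$ is even, and $c(\pi)=1$ for all $\pi$ in the discrete series. \qed

\medskip

\noindent{\bf Remark 4.1} \, Theorem A is also true for irreducible $(\mathfrak g,K)$-modules when $k$ is archimedean. There is a unique lowest $K$-type, of multiplicity one \cite{Vo}, and $c(\pi)$ is its sign.

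For $K={\rm U}(n)$ in case (I), write $\chi|_K=\det^j$. The highest weight satisfies $\lambda_i+\lambda_{n+1-i}=j$, so the sign is $(-1)^{(n-1)\sum\lambda_i}=\chi(-1)^{\lfloor n/2\rfloor}$. In case (II) the highest weight line is paired with itself, and the sign is $1$.

For $K={\rm O}(n)$ the sign is $1$ if $\chi(-1)=1$. Otherwise the $K$-type splits over ${\rm SO}(n)$ into two summands, on which $B$ is the invariant symmetric form multiplied in the first variable by $+1$ and $-1$. The summands are orthogonal if $4\mid n$ and isotropic if $n\equiv2\pmod4$, so the sign is $(-1)^{n/2}$.

For $\GL_m(\mathbb H)$ we have $K={\rm Sp}(m)$, and the sign is $\omega_\pi(-1)=\det\sigma(-1)$. This is $\chi(-1)^m(-1)^{m^+}$, since a selfdual summand has determinant $\chi$ or $\chi\cdot{\rm sgn}$ according as its sign is $-1$ or $+1$.

\section{\bf Local fields of positive characteristic}

Let $R=\C$, and let $k$ have characteristic $p$. We may assume that $\pi$ is in the discrete series, so that any one pair $(\theta,t)$ as in (II) will do. We use the method of close local fields. The point is to transfer $\theta$ and $t$ along with $D$. In case (I), put $k_0=k$.

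Let $D$ have invariant $j/r$, and let $L/k$ be unramified of degree $r$. Then $L/k_0$ is Galois. Push out the relative Weil group $W_{L/k_0}$ along $x\mapsto x^j$, to get an extension
$$1\to L^\times\to\cW\to\Gal(L/k_0)\to1.$$
Its restriction $\cW_1$ to $\Gal(L/k)$ has invariant $j/r$. So we may take $D$ to be the associated crossed product, in which $\cW_1$ is the normalizer of $L^\times$. Conjugation by $\cW$ extends to an action on the ring $D$. In case (II), take $s\in\cW\smallsetminus\cW_1$, and put $\theta=\Int(s)$ and $t=zs^2$, where $z\in k_0^\times$ achieves the required scaling. Fix a uniformizer $\varpi_D\in\cW_1$ of $D$. Then $\varpi_D^r$ is a uniformizer of $k$, and $\cO_D=\bigoplus_{0\le i<r}\cO_L\varpi_D^i$. Let $\fp$ be the maximal ideal of $\cO_k$.

Let $k_0'$ be a local field of characteristic zero which is $M$-close to $k_0$, with $M$ large. Deligne \cite[\S3]{De} gives an isomorphism between $W_{k_0}$ and $W_{k_0'}$ modulo their $M$-th upper ramification groups. Let $k',L',\sigma',\chi'$ correspond to $k,L,\sigma,\chi$ under it. Plainly $c(\sigma')=c(\sigma)$ and $\chi'(-1)=\chi(-1)$. His theory also gives Galois equivariant isomorphisms
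$$\cO_L/\fp^N\cO_L\simeq\cO_{L'}/\fp'^N\cO_{L'},\qquad L^\times/(1+\fp^N\cO_L)\simeq L'^\times/(1+\fp'^N\cO_{L'}),$$
compatible with each other and with class field theory, where $N\to\infty$ with $M$. Consequently
$$\cW/(1+\fp^N\cO_L)\simeq\cW'/(1+\fp'^N\cO_{L'}).$$
Choose $\varpi_{D'},s'\in\cW'$ and $z'\in k_0'^\times$ corresponding to $\varpi_D,s,z$. We obtain $(D',\theta',t')$, with $D'$ of invariant $j/r$, and a ring isomorphism
\begin{equation}\label{trunc}
\cO_D/\fp^N\cO_D\simeq\cO_{D'}/\fp'^N\cO_{D'}
\end{equation}
which carries $\theta$ to $\theta'$. Write $\theta(\varpi_D)=u_1\varpi_D$ and $t=u_2\varpi_D^i$ with $u_1,u_2\in\cO_L^\times$. The same relations hold in $D'$ with corresponding units. The reduced norm of an element of $\cO_D$ is a universal polynomial in $\varpi_D^r$ and the conjugates of its coordinates, so (\ref{trunc}) respects reduced norms. In particular $t'$ is correctly scaled when $N$ is large.

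Fix $h\geq1$ such that $\chi$ is trivial on $1+\fp^h$ and $\pi^J\neq0$ for $J=1+\fp^hM_m(\cO_D)$. Define $G'$ and $J'$ similarly. We use the following theorem of Badulescu \cite{Ba1} and of Aubert, Baum, Plymen and Solleveld \cite[\S\S4--6]{ABPS}.

\begin{thm}
For $N$ sufficiently large, the rule
$$J\,x\,{\rm diag}(\varpi_D^{e_1},\dots,\varpi_D^{e_m})\,y\,J\ \longmapsto\ J'x'\,{\rm diag}(\varpi_{D'}^{e_1},\dots,\varpi_{D'}^{e_m})\,y'J',$$
where $x,y\in\GL_m(\cO_D)$ correspond to $x',y'$ under {\rm(\ref{trunc})}, is a bijection of double cosets. It induces an isomorphism of Hecke algebras $\mathcal H(G,J)\simeq\mathcal H(G',J')$. If the simple modules $\pi^J$ and $\pi'^{J'}$ correspond, then the Langlands parameters of $\pi$ and $\pi'$ correspond under Deligne's isomorphism.
\end{thm}

By the relations above, this bijection commutes with inversion and with $\theta$, takes $tJ$ to $t'J'$, and matches $\chi\circ\Nrd$ with $\chi'\circ\Nrd$. Hence the isomorphism of Hecke algebras respects the anti-automorphism $f\mapsto f^\sharp$ induced by $g\mapsto\chi(g)\theta(g)^{-1}$.

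Now $B$ restricts to a nonzero form on the simple module $\pi^J$ with $B(fv,w)=B(v,f^\sharp w)$, and such a form is unique up to a scalar. The same is true for $\pi'$, which is selfdual because $\sigma'$ is. The two forms therefore correspond up to a scalar, and the operators $t$ and $t'$ correspond. Thus $c(\pi)=c(\pi')$, and Theorem A for $\pi$ follows from section 4 applied to $\pi'$. \qed

\section{\bf Proof of Theorem A modulo $\ell$}

Let $R=\Fl$. By Corollary \ref{red}(a), we may assume that $\pi=Z(\tau,b)$ with $\tau$ selfdual. We need a selfdual lift of $\tau$, and this is supplied by a theorem of Isaacs \cite{Is}.

\begin{thm}
Let $\ell$ be odd, and let $\Gamma$ be a finite solvable group. Every irreducible $\Fl$-representation of $\Gamma$ has, up to isomorphism, exactly one lift whose character takes values in a field generated by roots of unity of order prime to $\ell$.
\end{thm}

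Both $\tau$ and $\chi$ have finite image. So they factor through a finite solvable quotient $\Gamma$ of $W_k$, whose kernel we may take to be $\theta$-stable. Let $\tilde\tau$ be the lift given by the theorem, and $\tilde\chi$ the Teichm\"uller lift of $\chi$. The dual $\tilde\tau^*$, formed with $\tilde\chi$, is a lift of $\tau^*\simeq\tau$ with the same property. By uniqueness, $\tilde\tau^*\simeq\tilde\tau$.

Scale the form on $\tilde\tau$ so that it is integral and primitive on a stable lattice. Its reduction is a nonzero form on $\tau$, whence $c(\tau)=c(\tilde\tau)$.

By Theorem \ref{mod}(a), the selfdual representation $Z(\tilde\tau,b)$ is integral, with reduction $\pi$. This representation, its form and a lattice in it can be defined over a finite extension of $\Q_\ell$. Lemma \ref{spec} shows that $c(\pi)=c(Z(\tilde\tau,b))$. By Corollary \ref{red}(b) and the complex case,
$$c^0(\pi)=c^0(\St(\tilde\tau,b))=e(\tilde\tau\otimes sp_b)=e(\sigma).$$
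This completes the proof of Theorem A, and with it that of Corollary B. \qed

\section{\bf Selfdual representations of $\SL_m(D)$}

Put $H=\SL_m(D)$. Every irreducible representation of $H$ occurs in some irreducible representation $\pi$ of $G$, and
$$\pi|_H=\rho_1\oplus\dots\oplus\rho_l$$
is a finite sum of irreducible representations which are conjugate under $G$ (see \cite[\S\S2--3]{HV}). Let $\theta$ be the identity, or the Galois involution of $k/k_0$ when $D=k$. Take $t=1$. Let $c(\rho_i)$ be the sign relative to $(\theta,1,1)$, and put $c(\rho_i)=0$ if $\rho_i$ is not selfdual.

Let $\cB$ be the space of bilinear forms on $\pi$ with $B(hv,\theta(h)w)=B(v,w)$ for all $h\in H$. Let $\cB^\pm$ be the eigenspaces of $\dagger$. The space $\cB$ is the sum of the spaces $\cB_{ij}$ of pairings of $\rho_i$ with $\rho_j$, each of dimension at most one, and $\dagger$ exchanges $\cB_{ij}$ and $\cB_{ji}$. Hence
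\begin{equation}\label{count}
\dim\cB^+-\dim\cB^-=\sum_{i=1}^l c(\rho_i).
\end{equation}
On the other hand, $G/H=k^\times$ acts on $\cB$ by $(gB)(v,w)=B(gv,\theta(g)w)$. Write $\cB=\bigoplus_\chi\cB_\chi$ for the decomposition into generalized eigenspaces. The eigenvectors in $\cB_\chi$ are the forms satisfying (\ref{inv}), and
\begin{equation}\label{swap}
(\cB_\chi)^\dagger=\cB_{\chi\circ\theta}.
\end{equation}

\medskip

\noindent{\it Proof of Theorem C}. \, Here $\theta=1$, and $\cB_\chi\ne0$ exactly when $\pi\simeq\pi^\vee\otimes\chi$. Such a $\cB_\chi$ has a single line of eigenvectors, so it is indecomposable. The involution $\dagger$ commutes with $G$, and $2$ is invertible in $R$. Thus $\dagger$ acts on $\cB_\chi$ by a scalar, namely the sign of $\pi$ relative to $\chi$.

If $\cB_\chi$ and $\cB_{\chi'}$ are both nonzero, then $\pi\simeq\pi\otimes\chi'\chi^{-1}$. Inserting such an isomorphism in one variable identifies the two spaces. So the nonzero $\cB_\chi$ have a common dimension $d$. The $\rho_i$, being conjugate, all have the same sign as $\rho$. By (\ref{count}) and Theorem A,
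$$l\cdot c(\rho)=d\cdot S(\sigma).$$
Since $l$ and $d$ are positive integers, the theorem follows. \qed

\section{\bf Two questions of Prasad and Ramakrishnan}

In both parts of the proof we use Tate's theorem that projective representations of local and global Galois groups lift to linear ones.

\medskip

\noindent{\it Proof of Theorem D}(i). \, Let $k_4/k_0$ be unramified of degree four, with Frobenius $\phi$. Put $L=k_4(\sqrt\varpi)$, with $\varpi$ a uniformizer of $k_0$. Then $L/k_0$ is abelian and $L/k$ is biquadratic. Let $\sigma$ be a lift to $\GL_2(\C)$ of an embedding of $\Gal(L/k)$ in ${\rm PGL}_2(\C)$, and let $\pi$ be the associated supercuspidal representation of $\GL_2(k)$.

The representations $\sigma^\theta$ and $\sigma^\vee$ have the same projectivization. So $\rho\mapsto(\rho^\theta)^\vee$ preserves the $L$-packet $\{\rho_i\}$ defined by $\pi$. If $\psi$ is a nontrivial character of $k/k_0$, this map preserves $\psi$-genericity, and so fixes the unique $\psi$-generic member. Thus some $c(\rho_i)$ is nonzero.

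We claim that $\cB_\chi=0$ whenever $\chi=\chi\circ\theta$. Such a $\chi$ is of the form $\mu\cdot(\mu\circ\theta)$, so otherwise a twist of $\sigma$ would be conjugate selfdual. This twist is $\Ind_{k_4}^k\xi$ for some character $\xi$, and we would have $\xi^{-1}=\xi^\phi$ or $\xi^{-1}=\xi^{\phi^3}$. Either relation gives $\xi^{\phi^2}=\xi$, contradicting the irreducibility of $\sigma$.

By (\ref{swap}), the left side of (\ref{count}) is therefore zero. Hence both signs occur among the $c(\rho_i)$. \qed

\medskip

\noindent{\it Proof of Theorem D}(ii). \, Consider the real biquadratic field
$$L=\Q\big(\sqrt{3\cdot7},\ \sqrt{3\cdot11\cdot13\cdot61}\big),$$
which is ramified exactly at $3,7,11,13,61$. Its local degree is four at $3,7,11$ and $13$. Indeed,
$$7\cdot11\cdot13\cdot61\equiv2\ (\mathrm{mod}\ 3),\qquad 3\cdot11\cdot13\cdot61\equiv3\ (\mathrm{mod}\ 7),$$
$$21\equiv10\ (\mathrm{mod}\ 11),\qquad 21\equiv8\ (\mathrm{mod}\ 13)$$
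are all non-residues.

Let $\sigma$ be a two-dimensional Artin representation lifting an embedding of $\Gal(L/\Q)$ in ${\rm PGL}_2(\C)$, and put $\omega=\det\sigma$. Being dihedral, $\sigma$ is automorphic. It is irreducible at the four places where $\mathbb D$ ramifies, so it gives an automorphic representation $\Pi$ of $\mathbb D^\times(\A_\Q)$. Restricting automorphic forms, we get an irreducible automorphic representation $\rho=\bigotimes'\rho_w$ of $\SL_1(\mathbb D)(\A_\Q)$ with $\rho_w\subset\Pi_w$ for all $w$ (cf.\ \cite{LL}).

At a finite place $w$, the characters $\chi$ in Theorem C are the $\omega_w\eta$, where $\eta$ runs over the characters of $\Gal(L_w/\Q_w)$. If $w\neq3,7,11$, all these $\eta$ are even. So at the finite places where $\mathbb D$ splits, $\rho_w$ is selfdual of sign $\omega_w(-1)$. The same holds at infinity, where $\rho_\infty$ is spherical and $\omega_\infty(-1)=1$.

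At the places where $\mathbb D$ ramifies, $\sigma_w$ has sign $-1$ relative to $\omega_w$, and sign $+1$ relative to the other three characters. Hence
$$S(\sigma_w)=\omega_w(-1)\Big(1-\sum_{\eta\neq1}\eta(-1)\Big).$$
For $w=3,7,11$ exactly two of the $\eta$ are odd, and this is $2\omega_w(-1)$. For $w=13$ it is $-2\omega_w(-1)$. So every $\rho_w$ is selfdual, and
$$c(\rho)=\prod_wc(\rho_w)=-\prod_w\omega_w(-1)=-1.$$
\qed

\end{document}
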